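# THE EQUATION OF STATE OF DILUTE ONE-DIMENSIONAL QUANTUM GASES AT POSITIVE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**Abstract**: A gas of bosons or fermions with finitely many spin states is considered on the line, with a repulsive matrix-valued pair potential of finite range. In the dilute regime, the chemical potential at given pressure and temperature is shown to be that of the ideal spinless Fermi gas plus the free energy of a spin chain, up to a smaller error. The coupling of the chain is the pressure times the scattering length matrix. The estimate is uniform from arbitrarily low temperatures up to any fixed multiple of the Fermi temperature. For spinless particles, the hard-rod equation of state is shown to hold through second order in the diluteness parameter. For potentials of finite range this answers a question of Agerskov, Reuvers, and Solovej.

**Mathematics Subject Classification (2020):** 82B10 82B21 81V70 34L25

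**Keywords:** dilute quantum gas, positive temperature, scattering length, matrix Schrödinger equation, spin chain

**Short title:** Dilute one-dimensional gases

## 1. INTRODUCTION

Consider $N$ identical bosons or fermions, each with spin space $\mathbf C^n$, governed by
$$H_{N,L}=-\sum_{j=1}^N\partial_j^2+\sum_{j<l}V_{jl}(x_j-x_l),\qquad x\in(0,L)^N,\tag{1.1}$$
with Dirichlet boundary conditions. The potential $V$ is an even finite measure whose values are nonnegative matrices on $\mathbf C^n\otimes\mathbf C^n$ commuting with the exchange $\Sigma$ of the two factors, and $V_{jl}$ acts on the spins $j$ and $l$. A hard core may be added to $V$. We call $V$ *admissible* if, for some length $R$ and some even scalar measure $v\ge0$,
$$\operatorname{supp}V\subset(-R,R),\qquad V\ge v\,I,\qquad R\int v\ge1.\tag{1.2}$$
Every nonzero spin-independent potential of this kind with compact support is admissible.

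Let $Z(N,L):=\operatorname{tr}e^{-H_{N,L}/T}$ and $\Xi_L(\mu):=\sum_{N\ge0}e^{\mu N/T}Z(N,L)$. The pressure and the chemical potential are
$$p(\mu,T):=\lim_{L\to\infty}\frac TL\log\Xi_L(\mu),\qquad \mu(P,T):=\sup\{\mu:\ p(\mu,T)\le P\}.$$
A subscript $0$ refers to the ideal spinless Fermi gas, for which $p_0=\frac T{2\pi}\int\log(1+e^{(\mu-k^2)/T})\,dk$. The scattering length $\mathbf a$ is the selfadjoint matrix on $\mathbf C^n\otimes\mathbf C^n$ for which the zero-energy two-body solution equals $rI-\mathbf a$ at distances $r\ge R$. It defines a spin chain with free energy
$$f(P,T):=-\lim_{N\to\infty}\frac TN\log\operatorname{tr}\exp\Big(-\frac PT\sum_{i=1}^{N-1}\mathbf a_{i,i+1}\Big).\tag{1.3}$$

The gas is dilute when $\varepsilon:=RP^{1/3}$ is small. Our goal is to prove that, for any fixed $\tau$ and uniformly for $0<T\le\tau P^{2/3}$,
$$\mu(P,T)=\mu_0(P,T)+f(P,T)+O(P^{2/3}\varepsilon^{4/3}).\tag{1.4}$$
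The coupling $P\mathbf a$ has the order $P^{2/3}\varepsilon$, so (1.4) resolves the whole passage from the ground state of the chain to disordered spins. For $n=1$, where $\mathbf a$ is a number $a$, we prove for every $\delta>0$ that
$$\mu(P,T)=\mu_0(P,T)+Pa+O(P^{2/3}\varepsilon^{3-\delta}).\tag{1.5}$$
Without the error term, (1.5) is the equation of state of hard rods of length $a$.

Agerskov, Reuvers, and Solovej obtained the first-order correction to the ground state energy for spinless particles [1] and for fermions with spin [2]. In the latter case the correction is the ground state energy of a spin chain. The third open problem in [1] asks for a proof, for a wide class of potentials, of the hard-rod formulas at positive temperature discussed in [6]. For spinless fermions, Lauritsen and Seiringer [11] proved the first-order lower bound on the pressure in dimensions one to three; see [12] for the upper bound in three dimensions. We know of no earlier proof of (1.4) or (1.5) at positive temperature for general potentials. The formulas themselves are expected from the Bethe ansatz for point interactions [8,19] and from the effective spin chains used in physics [14,15,18]. We do not treat potentials with tails, and we do not determine the second-order term in (1.4) when $\mathbf a$ is not scalar.

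Our starting point is the small-energy analysis by Aktosun, Klaus, and Weder [4] of the half-line matrix Schrödinger equation with a general selfadjoint boundary condition. They compare solutions at energy $k^2$ with zero-energy solutions and exploit the fact that the difference has order $k^2$. We make this comparison for a close pair inside the Gibbs state, where $k^2$ becomes an unbounded operator describing the rest of the gas. We then shrink the range of the potential to zero while switching on the spin chain, and show that the free energy at constant pressure hardly changes.

The letter $C$ denotes constants that may change from line to line. They may depend on $n$, $\tau$, and $\delta$, but never on $V$, $N$, $T$, or $\varepsilon$. We always take $\varepsilon$ sufficiently small.

In Section 2 we treat the two-body problem and prove a Hardy inequality. In Section 3 we introduce the interpolating Hamiltonian, and in Section 4 we show that tight clusters are rare. Section 5 contains the small-energy analysis of a pair. In Sections 6 and 7 we estimate the change of the free energy. The main results are Theorem 8.2 and Corollary 8.3 in Section 8, and Section 9 illustrates them with examples.

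## 2. THE TWO-BODY PROBLEM AND A HARDY INEQUALITY

In Sections 2–7 we normalize $R=1$ and $\int v=1$. Until Theorem 7.3 we also assume that $V$ and $v$ are smooth. Integrating $|u(r)|^2\le2|u(r')|^2+2|J|\int_J|u'|^2$ against $v(r')$, we get for every interval $J\supset(-1,1)$
$$\sup_J|u|^2\le2|J|\int_J\big(|u'|^2+v|u|^2\big).\tag{2.1}$$

The relative wavefunction of two particles satisfies $\psi(-r)=\pm\Sigma\psi(r)$, with the upper sign for bosons. With $Q:=(I\pm\Sigma)/2$, it solves $-2\psi''+V\psi=2k^2\psi$ on the half line with
$$(I-Q)\psi(0)=0,\qquad Q\psi'(0)=0.\tag{2.2}$$

**Proposition 2.1** *We have the following:*

(a) *There is a unique matrix solution $\varphi$ of $2\varphi''=V\varphi$ and (2.2) of the form $\varphi(r)=rI-\mathbf a$ for $r\ge1$. The matrix $\mathbf a$ is selfadjoint, commutes with $\Sigma$, and satisfies $\|\mathbf a\|\le15$.*

(b) *If $s\ge0$, $b\ge8$, and $g$ satisfies (2.2) and $2g''=(V+s)g$ on $[0,b]$, then*
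$$\|g\|_{L^2(0,4)}\le Cb^{-3/2}\|g\|_{L^2(0,b)}.\tag{2.3}$$

PROOF: For a vector solution $\psi$ at zero energy, integration by parts and (2.1) give
$$\langle\psi(1),\psi'(1)\rangle=\int_0^1\big(|\psi'|^2+\tfrac12\langle\psi,V\psi\rangle\big)\ge\tfrac1{16}|\psi(1)|^2.$$
Hence $\psi\mapsto\psi'(1)$ is injective on the $n^2$-dimensional space of solutions, which gives $\varphi$. The same relation shows that $\mathbf a$ is selfadjoint and $(I-\mathbf a)^2\le16(I-\mathbf a)$. Uniqueness gives $\Sigma\mathbf a\Sigma=\mathbf a$.

In (b), the even function $u:=|g|$ satisfies $2u''\ge vu$ as a distribution. Thus $u$ is convex, is nondecreasing on $[0,b]$, and has $u'(4)\ge u(0)/4$. Then $u(4)\le u(0)+4u'(4)\le8u'(4)$, so $u(r)\ge r\,u(4)/8$ for $r\ge4$. This yields (2.3). ∎

In the terminology of [4] we are in the generic case, and the expansion (5.5) there of the scattering matrix reads $S(k)=-I+2ik\mathbf a+o(k)$.

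**Proposition 2.2** *Let $\nu\ge2$ and $0<\gamma<\gamma_\nu:=(\nu^2-3)/2$. There is $t_0\ge1$, depending only on $\nu$ and $\gamma$, such that every $H^1$ function $u$ on $\{y\in\mathbf R^\nu:\sum y_j=0\}$ satisfies*
$$\int\Big(|\nabla u|^2+\sum_{j<l}v(y_j-y_l)|u|^2\Big)\ge\gamma^2\int\frac{|u|^2}{(|y|+t_0)^2}.\tag{2.4}$$

PROOF: For $\nu=2$ we use
$$\int_0^\infty|u'|^2\,dt\ge\frac14\int_0^\infty\frac{|u|^2\,dt}{(t+t_0)^2}-\frac{|u(0)|^2}{2t_0}$$
and absorb the last term by (2.1).

For $\nu\ge3$ write $y=t\omega$ with $|\omega|=1$. Let $g(t)$ be the infimum of $\int(|\nabla_\omega u|^2+t^2\sum v(t\omega_j-t\omega_l)|u|^2)$ over all $v$ and all normalized $u$ on the sphere. Take a sequence with $t\to\infty$ on which this integral is bounded. A subsequence converges weakly in $H^1$ and strongly in $L^2$. The $L^2$ norm of $u$ on the parallel $\omega_j-\omega_l=s$ is uniformly Hölder continuous near $s=0$, and its mean square for the probability density $t\,v(ts)$ is $O(1/t)$. So the limit vanishes where $\omega_j=\omega_l$.

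The Vandermonde polynomial is harmonic of degree $m=\nu(\nu-1)/2$ and has one sign in each chamber. It is therefore the Dirichlet ground state there, and $\liminf g(t)\ge m(m+\nu-3)$. The radial Hardy inequality contributes $(\nu-3)^2/4$, and the sum is $\gamma_\nu^2$. Hence, for $\gamma<\gamma'<\gamma_\nu$ and some $t_1$, the left side of (2.4) is at least $\gamma'^2\int_{|y|>t_1}|u|^2|y|^{-2}$. By (2.1) it also dominates a positive multiple of $\int_{|y|\le t_1}|u|^2$. A convex combination gives (2.4) for large $t_0$. ∎

## 3. THE ENSEMBLE AT CONSTANT PRESSURE

Put $V_\lambda(r):=\lambda^{-2}V(r/\lambda)$. In units where $P=1$, the physical potential is $V_\varepsilon$, its scattering length is $\varepsilon\mathbf a$, and $\beta:=1/T\ge1/\tau$.

Let $\mathcal H_N$ be the space of translation-invariant functions $\mathbf R^N\to(\mathbf C^n)^{\otimes N}$ with the given statistics, square integrable modulo translations. Let $d(x):=\max x_j-\min x_j$. Let $A_i$ denote $\mathbf a$ acting on the spins of the $i$th and $(i+1)$st particles from the left. For $0<\lambda\le\varepsilon$ define
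$$H_N:=-\Delta+U+d+(\varepsilon-\lambda)\sum_{i=1}^{N-1}A_i,\qquad U:=\sum_{j<l}(V_\lambda)_{jl}(x_j-x_l).\tag{3.1}$$
Then $H_N\ge-\Delta+U+d-N$. We set $Z_N:=\operatorname{tr}e^{-\beta H_N}$ and $F_N(\lambda):=-T\log Z_N$. Let $F_N^0$ be the free energy of $-\Delta+d$ for spinless fermions.

Let $E_m$ and $\Psi_m$ be the eigenvalues and orthonormal eigenfunctions of $H_N$, and let $w_m:=e^{-\beta E_m}/Z_N$. We write $\langle O\rangle$ for Gibbs expectations, and $\int_\Gamma$ for $\sum_mw_m\int$ applied to an expression in $\Psi=\Psi_m$.

A wavefunction is determined by its restriction to the sector $x_1<\dots<x_N$, where it depends on the gaps $r_i:=x_{i+1}-x_i$. There the form domain consists of the $H^1$ functions with $d^{1/2}\Psi\in L^2$ whose trace on $r_i=0$ satisfies the first condition in (2.2) in the spins $i,i+1$.

**Proposition 3.1** *We have the following:*

(a) $Z_{N-1}\le e^{C\beta}Z_N$, $\ |F_N|\le CN^2$, *and* $\langle(H_N+N)^4\rangle\le CN^8$.

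(b) *For fixed $N$, the limit $F_N(0+)$ exists and $|F_N(0+)-F_N^0-Nf|\le C$, where $f$ is the free energy (1.3) of the chain with coupling $\varepsilon\mathbf a$.*

PROOF: On the sector, multiply a wavefunction of $N-1$ particles by a fixed spin vector and by $\chi(r_{N-1})$, with $\chi\in C_c^\infty(1,2)$ real and normalized. Since $\int\chi\chi'=0$, the energy increases by at most $C$. The min-max principle gives the first inequality, and hence $F_N\le CN$. In orthonormal relative coordinates $\xi$ we have $d\ge N^{-1}\sum|\xi_j|$, so $Z_N\le e^{\beta N}(CN)^N$. The same holds at $\beta/2$, so $\langle e^{\beta H_N/2}\rangle\le e^{C\beta N^2}$. This proves (a).

As $\lambda\to0$, wavefunctions of bounded energy are precompact in $L^2$, and by the scaled form of (2.1) their limits vanish where two particles meet. Conversely, $U$ eventually vanishes on any function compactly supported in the open sector. So each eigenvalue converges to the corresponding Dirichlet eigenvalue of $-\Delta+d+\varepsilon\sum A_i$ on the sector, and $Z_N$ converges by dominated convergence. In this operator positions and spins decouple. Cutting bonds shows that the free energy of the chain of length $N$ differs from $Nf$ by at most $\varepsilon\|\mathbf a\|$. ∎

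From now on we fix a small $\delta>0$, assume $N\le\varepsilon^{-6}$, and put
$$\ell:=\lambda^\delta,\qquad\Lambda:=\ell^{-1/2}.$$
We write $X\preceq Y$, or $X=O_*(Y)$, if $|X|\le C\lambda^{-c\delta}Y$ with an absolute constant $c$. The symbol $O(\lambda^\infty)$ means a bound by every power of $\lambda$.

Next we separate $\nu$ particles from the others, where $2\le\nu<N$ and constants may depend on $\nu$. Let $X$ be the mean of $x_1,\dots,x_\nu$, let $y:=(x_j-X)_{j\le\nu}$, and let $x':=(x_{\nu+1},\dots,x_N)$. Let $z$ be $X$ minus the mean of $x'$. Then $\Delta=\Delta_y+\kappa\partial_z^2+\Delta_{x'}$ with $\kappa:=1/\nu+1/(N-\nu)$. For $\sigma\in\{\frac12,1\}$ define on $L^2(dz)\otimes\mathcal H_{N-\nu}$
$$H'_\sigma:=-\sigma\kappa\partial_z^2+H_{N-\nu}+d(X,x')-d(x').$$
Let $U_I$ be the interaction within a set $I$ of particles. For $I=\{1,\dots,\nu\}$ we have
$$H_N=-\Delta_y+U_I-(1-\sigma)\kappa\partial_z^2+H'_\sigma+U^\times+\mathcal R,\tag{3.2}$$
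where $U^\times\ge0$ is the interaction of $I$ with the rest, and $\|\mathcal R(x)\|\le C$ for $|y|\le1$.

The next result says that removing these particles almost never releases an energy above $\Lambda$.

**Proposition 3.2** *Let $G$ be a translation-invariant real function, symmetric in $x'$ and supported in $|y|\le1$, with $|G|+|\nabla G|\le\lambda^{-C}$. Let $\Pi_m$ be the spectral projection of $H'_\sigma$ for $(-\infty,E_m-\Lambda]$. Then*
$$\sum_mw_m(1+E_m+N)^2\,\|\Pi_mG\Psi_m\|^2=O(\lambda^\infty).\tag{3.3}$$

PROOF: Let $s:=N^{-2}$. Since $d(X,x')\ge\max\{|z|,d(x')\}$ and $d(x')\le H_{N-\nu}+N$, we have
$$H'_\sigma\ge-\sigma\kappa\partial_z^2+s|z|+(1-s)H_{N-\nu}-1.$$
Hölder's inequality between $\beta$ and $\beta/2$, with Proposition 3.1(a), gives $\operatorname{tr}e^{-\beta(1-s)H_{N-\nu}}\le e^{C\beta}Z_{N-\nu}$. Hence $\operatorname{tr}e^{-\beta H'_\sigma}\le e^{C\beta}N^2Z_N$.

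Let $\Pi^M$ project onto the first $M$ Dirichlet modes of the ball $|y|<1$. Expand in these modes, in the $\nu$ spins, and in eigenvectors of $H'_\sigma$. An eigenvalue $E'$ contributes only if $w_m\le e^{-\beta(E'+\Lambda)}/Z_N$. Bessel's inequality in $m$ therefore gives
$$\sum_mw_m\|\Pi_m\Pi^MG\Psi_m\|^2\le Mn^\nu\|G\|_\infty^2N^2e^{-\beta(\Lambda-C)}.$$
The kinetic energy bounds the contribution of $1-\Pi^M$ by $M^{-2/\nu}\lambda^{-C}$. With $M:=\lceil e^{\Lambda/(2\tau)}\rceil$ both terms are $O(\lambda^\infty)$. The weight in (3.3) is inserted by the Cauchy–Schwarz inequality and Proposition 3.1(a). ∎

## 4. CLUSTER ESTIMATES

In this section we combine Propositions 2.2 and 3.2. The argument is a thermal version of the Schrödinger inequalities of M. and T. Hoffmann-Ostenhof [9], with weights in the manner of Agmon [3]. With $d_I$ denoting the diameter of $\{x_j:j\in I\}$, put
$$e_\nu(b):=\sum_{|I|=\nu}\int_\Gamma\mathbf 1_{\{d_I\le b\}}\Big(\sum_{j\in I}|\partial_j\Psi|^2+\langle\Psi,U_I\Psi\rangle+b^{-2}|\Psi|^2\Big).$$

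**Proposition 4.1** *For every large $M$ there is $\nu_0=\nu_0(M,\delta)$ such that the following hold for $\nu_0<N\le\varepsilon^{-6}$:*

(a) *The set $\mathcal B$ of configurations with $\nu_0$ particles in some interval of length $100\ell$ satisfies*
$$\int_\Gamma\mathbf 1_{\mathcal B}\big(|\nabla\Psi|^2+\langle\Psi,U\Psi\rangle+|\Psi|^2\big)\le C\lambda^M.\tag{4.1}$$

(b) *For $\lambda\le b\le20\ell$ we have*
$$e_2(b)\preceq Nb,\qquad e_3(b)\preceq Nb^6.\tag{4.2}$$

PROOF: Let $\mathfrak q_m$ be the form of $H_N-E_m$. For real bounded Lipschitz $G$, the eigenvalue equation gives
$$\mathfrak q_m(G\Psi_m,G\Psi_m)=\|(\nabla G)\Psi_m\|^2.\tag{4.3}$$
Let $I=\{1,\dots,\nu\}$ and let $G$ be as in Proposition 3.2. From (3.2) with $\sigma=\frac12$, (3.3), and $H'_\sigma\ge-N$ we obtain
$$\int_\Gamma\Big(|\nabla_y(G\Psi)|^2+\frac\kappa2|\partial_z(G\Psi)|^2+G^2\langle\Psi,U_I\Psi\rangle\Big)\le\big\langle|\nabla G|^2+2\Lambda G^2\big\rangle+O(\lambda^\infty).\tag{4.4}$$

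Let $\gamma<\gamma'<\gamma_\nu$, take $t_0$ from Proposition 2.2 for $\gamma'$, and let $\lambda\le b\le b_1\le\ell^{1/2}$. Choose $G:=(|y|+t_0\lambda)^{-\gamma}\chi(|y|/b_1)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Then
$$|\nabla G|\le\frac{\gamma\,G}{|y|+t_0\lambda}+Cb_1^{-\gamma-1}\mathbf 1_{\{|y|\le2b_1\}}.$$
Since $\gamma<\gamma'$ and $\Lambda b_1^2\le\ell^{1/2}$, the scaled form of (2.4) absorbs both the first term here and the term $2\Lambda G^2$ into the left side of (4.4). It follows that
$$\int_\Gamma\mathbf 1_{\{|y|\le b\}}\Big(\sum_{j\in I}|\partial_j\Psi|^2+\langle\Psi,U_I\Psi\rangle+\frac{|\Psi|^2}{b^2}\Big)\le\frac{Cb^{2\gamma}}{b_1^{2\gamma+2}}\big\langle\mathbf 1_{\{|y|\le2b_1\}}\big\rangle+O(\lambda^\infty).\tag{4.5}$$

For (a), take $\gamma=\nu^2/4$ and $b_1=\ell^{1/2}$. By (4.5), the event $d_I\le200\ell$ has probability at most $C\ell^{\gamma}$. Apply (4.3) with a cutoff supported in this event and equal to one for $d_I\le100\ell$. Then use the Cauchy–Schwarz inequality and Proposition 3.1(a), and sum over the at most $\lambda^{-6\nu}$ sets $I$. This bounds the left side of (4.1) by $C\lambda^{\delta\nu^2/8-6\nu-12}$, which proves (a) for large $\nu=\nu_0$.

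For (b), take $\nu=2,3$ and $b_1=20\ell$. Outside $\mathcal B$ at most $CN$ sets $I$ have $|y|\le2b_1$. Also $|y|\le d_I$. Since $\gamma_2=\frac12$ and $\gamma_3=3$, summing (4.5) with $\gamma=\gamma_\nu-\delta$ gives (4.2). ∎

All coefficients occurring in Sections 5–7 are bounded by a fixed power of $N/\lambda$. We fix $M$ as a large absolute constant, so that the contribution of $\mathcal B$ to each error term is below the stated bound, and we omit that contribution. Until Theorem 7.3 we assume $N>\nu_0$.

## 5. SMALL-ENERGY ANALYSIS OF A CLOSE PAIR

We now show that a close pair is described by the zero-energy solution $\varphi_\lambda(r):=\lambda\varphi(r/\lambda)$, with a relative error of nearly second order in $\lambda$.

Take $\nu=2$, $r:=x_2-x_1$, and $\hat r:=(r^2+\lambda^2)^{1/2}$. Let $0\le\vartheta\le1$ be smooth, with $\vartheta=0$ on $[0,1]$ and $\vartheta=1$ on $[2,\infty)$. Put
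$$\Theta:=\big[1-\vartheta(|r|/\ell)\big]\prod_{j\ge3}\vartheta\Big(\frac{|x_j-X|}{2\hat r}\Big),\qquad\psi:=\Big(\sqrt{N(N-1)w_m}\;\Theta\Psi_m\Big)_m.$$
We regard $\psi$ as a function of $r>0$ with values in $\mathbf C^n\otimes\mathbf C^n\otimes\mathfrak h$, where $\mathfrak h:=\bigoplus_mL^2(dz)\otimes\mathcal H_{N-2}$. The normalization makes an integral over $r>0$ correspond to a sum over unordered pairs. Define
$$\|u\|_*^2:=\int_0^{4\lambda}\big(2\|u'\|^2+\langle u,V_\lambda u\rangle+\lambda^{-2}\|u\|^2\big)\,dr.$$

**Theorem 5.1** *There is a vector $\eta\in\mathbf C^n\otimes\mathbf C^n\otimes\mathfrak h$ such that*
$$\|\psi-\varphi_\lambda\eta\|_*^2\preceq N\lambda^5,\qquad\|\varphi_\lambda\eta\|_*^2\preceq N\lambda.\tag{5.1}$$

PROOF: Let $h:=-2\partial_r^2+V_\lambda$ with the boundary condition (2.2), and let $K:=\bigoplus_m(H'_1-E_m)$ on $\mathfrak h$. Since $U^\times\Theta=0$, (3.2) gives
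$$(h+K)\psi=g,\tag{5.2}$$
where $g$ is formed from $[-\Delta,\Theta]\Psi_m-\mathcal R\Theta\Psi_m$ as $\psi$ is formed from $\Theta\Psi_m$.

We estimate $\|g\|^2$ on the region $b/2\le\hat r\le b$, where $\lambda\le b\le3\ell$. A derivative of the product in $\Theta$ requires a third particle within distance $4b$ of $X$, so such terms contribute at most $Cb^{-2}e_3(5b)\preceq Nb^4$. The term with $\mathcal R$ contributes at most $Cb^2e_2(b)$. Derivatives of the first factor occur only for $r\ge\ell$ and contribute at most $C\ell^{-2}e_2(2\ell)\preceq N\ell^3$. Hence
$$\|g\|_{L^2(0,b)}^2+\Lambda^2\|\psi\|_{L^2(0,b)}^2\preceq Nb^3,\qquad b\ge\lambda.\tag{5.3}$$

Let $\Pi$ be the spectral projection of $K$ for $(-\Lambda,\infty)$. By Proposition 3.2, $\|K(1-\Pi)\psi\|=O(\lambda^\infty)$. On the range of $\Pi$ the operator $K':=K+2\Lambda$ is strictly positive, and
$$K'\Pi\psi=K'(h+K')^{-1}\Pi(g+2\Lambda\psi).$$
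The operator $K'(h+K')^{-1}$ has norm at most one.

Split $g+2\Lambda\psi$ into its part on $r<8\lambda$ and $O(\log(1/\lambda))$ dyadic parts $g_b$ on $b\le r<2b$. In the spectral representation of $K'$, the function $K'(h+K')^{-1}\Pi g_b$ solves $(h+s)u=0$ on $(0,b)$ with $s>0$. By the scaled form of (2.3), its norm on $(0,4\lambda)$ is at most $C(\lambda/b)^{3/2}\|g_b\|$. Summing with the help of (5.3), and returning to (5.2), we get
$$\|h\psi\|_{L^2(0,4\lambda)}^2\preceq N\lambda^3.$$

Set $\eta:=\varphi_\lambda(4\lambda)^{-1}\psi(4\lambda)$ and $u:=\psi-\varphi_\lambda\eta$. Then $hu=h\psi$, $u(4\lambda)=0$, and $u$ satisfies (2.2). Integration by parts and the Poincaré inequality give $\|u\|_*\le C\lambda\|h\psi\|_{L^2(0,4\lambda)}$, which is the first estimate. Integration by parts also gives $\|\varphi_\lambda\eta\|_*^2\le C\lambda\|\eta\|^2$. Finally, $\lambda^3\|\eta\|^2\le C\|\psi-u\|^2_{L^2(2\lambda,4\lambda)}\preceq N\lambda^3$. ∎

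## 6. VIRIAL IDENTITIES

In this section we express the force on a gap and the derivative $F_N'(\lambda)$ in terms of $\eta$. The resulting formulas are finite-range counterparts of the contact relations for point interactions [5].

We work on the sector. A real field $Y=(Y_1,\dots,Y_N)$ is called *tangent* if it is a function of the gaps, is bounded with all its derivatives, and has $Y_{i+1}=Y_i$ where $r_i=0$. Then $D_Y:=Y\cdot\nabla+\frac12\operatorname{div}Y$ generates a unitary group that preserves the form domain and commutes with each $A_i$. The derivative of the form of $H_N$ along this group is the Hermitian form $\mathfrak t_Y$ given by
$$\begin{aligned}\mathfrak t_Y(\Psi,\Psi)=\int\Big(&2\sum_{j,l}\partial_jY_l\operatorname{Re}\langle\partial_j\Psi,\partial_l\Psi\rangle+\operatorname{Re}\langle\Psi,\nabla\operatorname{div}Y\cdot\nabla\Psi\rangle\\&-\langle\Psi,(Y\cdot\nabla U)\Psi\rangle-(Y_N-Y_1)|\Psi|^2\Big).\end{aligned}\tag{6.1}$$

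Since $d$ is Lipschitz and $U$ is bounded, we have $\Psi_m\in H^2$ and $d^{1/2}\nabla\Psi_m\in L^2$, with norms polynomially bounded in $E_m$. So $D_Y\Psi_m$ is in the form domain, and the sums below converge absolutely. Define
$$\mathcal C(A,B):=\sum_mw_m\operatorname{Re}\mathfrak q_m(A\Psi_m,B\Psi_m).$$
Because $\mathfrak q_m(\cdot,\Psi_m)=0$, for a smooth multiplier $A$ we have
$$\mathcal C(A,D_Y)=\sum_mw_m\operatorname{Re}\mathfrak t_Y(A\Psi_m,\Psi_m),\qquad\mathcal C(1,D_Y)=0.\tag{6.2}$$

Let $0\le\theta\le1$ be smooth, with $\theta=0$ on $[0,3]$ and $\theta=1$ on $[4,\infty)$. For $\lambda\le b\le\lambda^{2/7}$ and $1\le i<N$ define
$$Y_j^{i,b}:=\begin{cases}\frac12\prod_{l=j}^{i}[1-\theta(r_l/b)],&j\le i,\\[3pt]1-\frac12\prod_{l=i}^{j-1}[1-\theta(r_l/b)],&j>i,\end{cases}\tag{6.3}$$
and let $D_i^b$ be the corresponding generator. We have $Y^{i,b}_{l+1}=Y^{i,b}_l$ whenever $r_l\le3b$. Hence the field is tangent and its flow leaves $U$ unchanged.

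Join neighboring particles whose gap is less than $4b$. Let $I_i(b)$ be the component containing both $i$ and $i+1$; it is empty if $r_i\ge4b$. Outside $I_i(b)$ we have $Y_j^{i,b}=\mathbf 1_{j>i}$. Derivatives of order $k$ of the field involve only variables in $I_i(b)$ and are $O(b^{-k})$. Outside $\mathcal B$ we have $|I_i(b)|<\nu_0$. If $|I_i(b)|\ge3$, each of its particles belongs to a triple of diameter at most $8b$.

We also need a smooth version of $A_i$. Put $\tilde A_i:=\Theta_iA_i$, where $\Theta_i$ is the product of $\vartheta(|x_j-x_l|/\lambda)$ over all pairs $\{j,l\}$ meeting $\{i,i+1\}$. This multiplier extends smoothly from the sector to $\mathbf R^N$, and it commutes with $U$.

**Proposition 6.1** *With $\eta$ as in Theorem 5.1, we have*
$$2\|\eta\|^2=N-1+O_*(N\lambda^2),\tag{6.4}$$
$$\sum_i\mathcal C(\tilde A_i,D_i^\lambda)=2\langle\eta,\mathbf a\eta\rangle-\sum_i\langle A_i\rangle+O_*(N\lambda^2),\tag{6.5}$$
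$$F_N'(\lambda)=2\langle\eta,\mathbf a\eta\rangle-\sum_i\langle A_i\rangle+O_*(N\lambda^2).\tag{6.6}$$

PROOF: Suppose that on an isolated pair a field has $Y_{i+1}-Y_i=g(r_i)$, with $Y_i+Y_{i+1}$ constant. The contribution of the pair to the first line of (6.1) then has the form
$$\mathcal T_g[\psi]:=\int_0^{4\lambda}\big(4g'\|\psi'\|^2+2g''\operatorname{Re}\langle\psi,\psi'\rangle\big)\,dr.$$

Apply (6.2) to $Y^{i,\lambda}$ and sum over $i$. Here $g=\theta(r/\lambda)$. Pairs with $r\le4\lambda$ that belong to no triple of diameter at most $20\lambda$ are isolated and have $\Theta=1$. Hence the first line of (6.1) sums to $\mathcal T_g[\psi]$ with an error at most $C\lambda^{-1}e_3(20\lambda)\preceq N\lambda^5$. The second line sums to $-(N-1)$ with an error at most $C\lambda^2e_2(4\lambda)\preceq N\lambda^3$. The form $\mathcal T_g$ is bounded by $C\lambda^{-1}\|\cdot\|_*^2$, so by (5.1) we may replace $\psi$ by $\varphi_\lambda\eta$ at the cost $O_*(N\lambda^2)$. On the support of $g'$ we have $\varphi_\lambda=r-\lambda\mathbf a$, and therefore
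$$\mathcal T_g[\varphi_\lambda\eta]=4\|\eta\|^2-2\|\eta\|^2.$$
This proves (6.4). The same computation with the weight $\tilde A_i$ proves (6.5), because $\tilde A_i=A_i$ on isolated pairs with $r_i\ge2\lambda$, and $\mathbf a$ commutes with $r-\lambda\mathbf a$.

For (6.6), differentiation of (3.1) gives
$$\lambda F_N'(\lambda)+\lambda\sum_i\langle A_i\rangle=-\langle2U+x\cdot\nabla U\rangle.\tag{6.7}$$
Consider the tangent field $W_j:=\sum_ir_i(\mathbf 1_{j>i}-Y_j^{i,\lambda})$. It vanishes on isolated particles. On each component it depends only on that component, and its derivatives of order $k$ are $O(\lambda^{1-k})$. We have $W_{l+1}-W_l=r_l$ whenever $r_l\le3\lambda$, so $W\cdot\nabla U=x\cdot\nabla U$.

Using $\mathcal C(1,D_W)=0$ and discarding triples as before, we find that the right side of (6.7) equals
$$-\mathcal T_{r-rg}[\psi]-2\int_0^{4\lambda}\langle\psi,V_\lambda\psi\rangle\,dr+O_*(N\lambda^4).$$
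This form is bounded by $C\|\cdot\|_*^2$, so replacing $\psi$ by $\varphi_\lambda\eta$ costs $O_*(N\lambda^3)$. Integration by parts gives
$$\mathcal T_r[\varphi_\lambda\eta]+2\int_0^{4\lambda}\langle\varphi_\lambda\eta,V_\lambda\varphi_\lambda\eta\rangle\,dr=16\lambda\|\eta\|^2-4\lambda\langle\eta,\mathbf a\eta\rangle,$$
$$\mathcal T_{rg}[\varphi_\lambda\eta]=16\lambda\|\eta\|^2-2\lambda\langle\eta,\mathbf a\eta\rangle.$$
So the right side of (6.7) is $2\lambda\langle\eta,\mathbf a\eta\rangle+O_*(N\lambda^3)$, which proves (6.6). ∎

## 7. DECOUPLING OF THE SPINS

If $\mathbf a$ is scalar, (6.4) and (6.6) already give $F_N'(\lambda)=O_*(N\lambda^2)$. The exact counterpart of this fact is the shift of the chemical potential under the hard-rod deformation; see [10]. In general we must show that the force on a gap is nearly uncorrelated with the spins. For this we compare the symmetrized two-point function with the Duhamel two-point function, a device familiar from [7].

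**Proposition 7.1** *For $A=\tilde A_i$ and $D=D_i^b$ we have*
$$\big|\mathcal C(A,D)-T\langle[A,D]\rangle\big|\le\mathcal C(A,A)^{1/2}\,\mathcal C(D,D)^{1/2}.\tag{7.1}$$

PROOF: In the basis $\Psi_m$, put $\omega:=E_{m'}-E_m$ and $c_{mm'}:=\operatorname{Re}(A_{mm'}D_{m'm})$. Since $A$ is symmetric and $D$ is antisymmetric, $c_{m'm}=-c_{mm'}$. Symmetrizing in $m$ and $m'$, we get
$$\mathcal C(A,D)=\sum_{m,m'}(w_m-w_{m'})\,\frac\omega2\coth\frac\omega{2T}\;c_{mm'},\qquad\langle[A,D]\rangle=\sum_{m,m'}(w_m-w_{m'})\,c_{mm'},$$
$$\mathcal C(B,B)=\frac12\sum_{m,m'}|w_m-w_{m'}|\,|\omega|\,|B_{mm'}|^2,\qquad B=A,D.$$
Now (7.1) follows from $0\le\frac\omega2\coth\frac\omega{2T}-T\le|\omega|/2$ and the Cauchy–Schwarz inequality. ∎

**Proposition 7.2** *We have $\sum_i\mathcal C(\tilde A_i,D_i^\lambda)=O_*(N\varepsilon^{1/2}\lambda^{-1/7})$.*

PROOF: Let $b:=\lambda^{2/7}$. We first treat $D_i^b$. The multiplier $\tilde A_i$ commutes with $U+d$ and with all $A_l$ except $A_{i\pm1}$. Hence
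$$\sum_i\mathcal C(\tilde A_i,\tilde A_i)=\frac12\sum_i\big\langle[\tilde A_i,[H_N,\tilde A_i]]\big\rangle\le Ce_2(2\lambda)+C\varepsilon N\preceq N\varepsilon.$$
Next, $2\,\mathcal C(D_i^b,D_i^b)$ is the second derivative of the mean energy along the flow of (6.3). That flow fixes $U$ and the spin term. Differentiating (6.1) once more along the flow produces only the derivatives $\partial_j\Psi$ with $j\in I_i(b)$, and one more factor $b^{-1}$. Thus
$$\sum_i\mathcal C(D_i^b,D_i^b)\le Cb^{-2}e_2(4b)\preceq N/b.$$
Also $[\tilde A_i,D_i^b]=-(Y^{i,b}\cdot\nabla\Theta_i)A_i$, and the sum of these expectations is at most $C\lambda e_2(2\lambda)\preceq N\lambda^2$. So (7.1) gives
$$\sum_i\mathcal C(\tilde A_i,D_i^b)=O_*\big(N(\varepsilon/b)^{1/2}\big).\tag{7.2}$$

It remains to treat $B_i:=D_i^\lambda-D_i^b$, which involves only the particles in $I_i(b)$. We have
$$\mathcal C(\tilde A_i,B_i)=\operatorname{Re}\int_\Gamma\big\langle[H_N,\tilde A_i]\Psi,B_i\Psi\big\rangle.$$
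The commutator with the spin term has norm at most $C\varepsilon$. It contributes at most $C\varepsilon N^{1/2}[e_2(4b)+e_2(4\lambda)]^{1/2}\preceq N\varepsilon$. The remaining commutator is $[-\Delta,\Theta_i]A_i$, and
$$\sum_i\int_\Gamma\big|[\Delta,\Theta_i]\Psi\big|^2\le C\lambda^{-2}e_2(2\lambda)\preceq N/\lambda.$$

On the support of this commutator, one of $r_{i-1},r_i,r_{i+1}$ is at most $2\lambda$. There $B_i=0$ unless $|I_i(b)|\ge3$, since for $|I_i(b)|=2$ the two fields agree on $r_i<3\lambda$. For the same reason $\operatorname{div}Y^{i,\lambda}=0$ there unless $|I_i(\lambda)|\ge3$. So the integrals of $|B_i\Psi|^2$ over these supports sum to at most $C[e_3(8b)+e_3(8\lambda)]\preceq Nb^6$. Therefore
$$\sum_i\mathcal C(\tilde A_i,B_i)=O_*\big(N\varepsilon+N\lambda^{-1/2}b^3\big).\tag{7.3}$$
Since $\lambda^{-1/2}b^3=\lambda^{1/2-1/7}$ and $\lambda\le\varepsilon$, the claim follows from (7.2) and (7.3). ∎

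**Theorem 7.3** *Let $V$ be any admissible potential. For $1\le N\le\varepsilon^{-6}$ we have*
$$|F_N(\varepsilon)-F_N^0-Nf|\le C+CN\varepsilon^{4/3}.\tag{7.4}$$
*If $\mathbf a$ is scalar, $\varepsilon^{4/3}$ may be replaced by $\varepsilon^{3-\delta}$ for any $\delta>0$.*

PROOF: First let $V$ be smooth. For $N\le\nu_0$ the claim follows from Proposition 3.1. For $N>\nu_0$, (6.5), (6.6), and Proposition 7.2 give $F_N'(\lambda)=O_*(N\varepsilon^{1/2}\lambda^{-1/7})$. Integrating over $0<\lambda<\varepsilon$ gives $CN\varepsilon^{19/14-c\delta}$. Since $19/14>4/3$, Proposition 3.1(b) yields (7.4) for small $\delta$. In the scalar case we integrate $O_*(N\lambda^2)$ and rename $\delta$.

The constants do not depend on $V$, so we may pass to limits at fixed $N$ and $\varepsilon$. Mollifications of a finite measure preserve (1.2) and converge in norm as forms on $H^1$. A hard core is the monotone limit of increasing multiples of a smooth function that is positive exactly inside the core. In both cases each eigenvalue converges, and $Z_N$ converges by dominated convergence. The matrix $\mathbf a$ also converges, because $\langle u,(2-\mathbf a)^{-1}u\rangle$ is the minimum of $\frac14\int_{-2}^2(2|\psi'|^2+\langle\psi,V\psi\rangle)$ under the conditions $\psi(2)=u$ and $\psi(-r)=\pm\Sigma\psi(r)$.

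If the limiting matrix $\mathbf a$ is a scalar $aI$, the approximating matrices $\mathbf a'$ need not be scalar. For them (6.4) and (6.6) give $|F_N'|\le CN\|\mathbf a'-aI\|+O_*(N\lambda^2)$, and the extra term vanishes in the limit. ∎

## 8. THE THERMODYNAMIC LIMIT

In this section we show that systems of at most $\varepsilon^{-6}$ particles determine the chemical potential to the required accuracy. The localization arguments are of a standard kind [16,17]. We keep the units of Section 3, take $\lambda=\varepsilon$, and suppress $T$ in the notation.

**Proposition 8.1** *The following hold both for the interacting gas and for the ideal spinless Fermi gas:*

(a) $F_N\ge N[\mu(1)-C\varepsilon^3]-C\log(1/\varepsilon)$ *for all $N\ge1$.*

(b) *If $|\mu'|\le C$ and $F_N\ge N\mu'-C\log(1/\varepsilon)$ for $1\le N\le\varepsilon^{-6}$, then $\mu'\le\mu(1)+C\varepsilon^3$.*

PROOF: Placing boxes at distance $\varepsilon$ from one another shows that the limit $p$ exists and
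$$T\log\Xi_L(\mu)\le(L+\varepsilon)\,p(\mu).\tag{8.1}$$

We first show that $p$ is bounded for bounded $\mu$. By (2.1) in one variable and the Poincaré inequality in the other, two particles in a Neumann interval of length $l\ge4\varepsilon$ have energy at least $C^{-1}l^{-2}$. Cutting $(0,L)$ into such intervals and pairing the particles in each, we get $H_{N,L}\ge C^{-1}l^{-2}(N-L/l)$. For a small fixed $l$ this implies $H_{N,L}-\mu N\ge-\frac12\Delta+N-CL$, and so $p(\mu)\le C$.

Comparison with the free gas shows that $p(\mu)\to0$ uniformly as $\mu\to-\infty$, and (8.1) gives $p(\mu)\ge(\mu-\pi^2)/2$. Hence the concave function $\mu(P)$ is uniformly bounded on $[\frac14,4]$ and uniformly Lipschitz on $[\frac12,2]$. For the ideal gas these facts are explicit.

For (a), let $\sum_{j\ge0}\chi_j(d)^2=1$ be a partition of unity with bounded derivatives and with $\chi_j$ supported in $|d-j|\le1$. Let $\chi\in C_c^\infty(0,1)$ be real and normalized. The map $\Psi\mapsto(\chi_j(d)\chi(\min x)\Psi)_j$ is an isometry into the direct sum of the $N$-particle spaces on $(0,j+2)$. Under it, $H_N+C$ dominates $\bigoplus_j(H_{N,j+2}+j+2)$. With $\mu:=\mu(1-\varepsilon^3)$, the min-max principle and (8.1) give
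$$Z_N\le e^{C\beta}\sum_{L\ge2}e^{-\beta L}Z(N,L)\le e^{C\beta-\beta\mu N}\sum_{L\ge2}e^{-\beta\varepsilon^3L}.$$
This proves (a).

For (b), let $l:=\varepsilon^{-5}$ and $L:=l+\varepsilon^{-2}$. Take a one-particle quadratic partition of unity with period $l$, supports of length $L$, and derivatives $O(\varepsilon^2)$. Apply its second quantization and drop the nonnegative interactions between different pieces. This gives
$$l\,p(\mu'-C\varepsilon^4)\le T\log\Xi_L(\mu').\tag{8.2}$$
In the box we have $d\le L$, and separating the center of mass gives $Z(N,L)\le C\sqrt N\,L\,e^{\beta L}Z_N$. So the terms of $\Xi_L(\mu')$ with $N\le\varepsilon^{-6}$ sum to at most $\exp\big(\beta[L+C\log(1/\varepsilon)]\big)$. By (8.1), the others sum to at most $e^{-\beta\varepsilon^{-6}}\Xi_L(\mu'+1)\le1$. Thus (8.2) gives $p(\mu'-C\varepsilon^4)\le1+C\varepsilon^3$, and (b) follows. ∎

We now return to the original units.

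**Theorem 8.2** *Let $\tau,\delta>0$. There are positive constants $\varepsilon_0$ and $C$, depending only on $n$, $\tau$, and $\delta$, with the following property. Assume that $V$ is admissible, that $\varepsilon=RP^{1/3}\le\varepsilon_0$, and that $0<T\le\tau P^{2/3}$. Then, for bosons and for fermions:*

(a) *We have*
$$|\mu(P,T)-\mu_0(P,T)-f(P,T)|\le CP^{2/3}\varepsilon^{4/3}.$$

(b) *If $\mathbf a=aI$, in particular if $n=1$, we have*
$$|\mu(P,T)-\mu_0(P,T)-Pa+T\log n|\le CP^{2/3}\varepsilon^{3-\delta}.$$

PROOF: Scale to $P=1$. Proposition 8.1(a) for the ideal gas, together with (7.4), verifies the hypothesis of Proposition 8.1(b) for the interacting gas with $\mu'=\mu_0+f-C\varepsilon^{4/3}$. This gives the lower bound on $\mu$. Exchanging the roles of the two gases gives the upper bound. For (b) we use the sharper form of (7.4) and $f=Pa-T\log n$. ∎

By the equivalence of ensembles [17], the free energy per particle at density $\rho$ is $\mathcal F(\rho,T)=\sup_{P>0}[\mu(P,T)-P/\rho]$. Let $P_0$ be the pressure of the ideal spinless Fermi gas at $(\rho,T)$.

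**Corollary 8.3** *For small $\rho R$, uniformly in $0<T\le\tau\rho^2$, we have*
$$\mathcal F(\rho,T)=\mathcal F_0(\rho,T)+f(P_0,T)+O\big(\rho^2(\rho R)^{4/3}\big),$$
*and for $n=1$ we have*
$$\mathcal F(\rho,T)=\mathcal F_0\Big(\frac\rho{1-\rho a},T\Big)+O\big(\rho^2(\rho R)^{3-\delta}\big).$$

PROOF: Scale to $\rho=1$. The maximizer $P_0$ of $\mu_0(P,T)-P$ stays in a compact subset of $(0,\infty)$ for $T\le\tau$. Near it, the explicit function $\mu_0$ is uniformly strictly concave in $P$. The function $f$ has Lipschitz constant at most $15R$ in $P$. By Theorem 8.2 and the concavity of $\mu$, the supremum defining $\mathcal F$ is therefore attained near $P_0$, where the theorem applies. Replacing $f(P,T)$ by $f(P_0,T)$ changes the supremum by $O(R^2)$, which gives the first formula. For $n=1$, the term $Pa$ replaces $1/\rho$ by $1/\rho-a$. ∎

## 9. EXPLICIT EXAMPLES

We first compare Theorem 8.2(b) with the Bethe ansatz. For spinless bosons with $V=2c\,\delta(x)$ we have $a=-2/c$ and may take $R=1/c$. The Yang–Yang equation [19] contains the kernel $2c/(c^2+k^2)=2/c-2k^2/c^3+\cdots$. Its first term gives exactly $\mu=\mu_0-2P/c$, in agreement with (1.5). Its second term gives a correction of relative order $\varepsilon^3$, so the exponent in (1.5) is the expected one up to $\delta$.

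Next consider spin-$\frac12$ fermions with $V=2g^2$ on $|x|<b$ and $V=0$ elsewhere. The matrix $\mathbf a$ equals $a_e=b-g^{-1}\coth gb$ on the singlet and $a_o=b-g^{-1}\tanh gb$ on the triplet. Hence
$$P\mathbf a=Pa_o+J\big(\mathbf S_1\cdot\mathbf S_2-\tfrac14\big),\qquad J=\frac{2P}{g\sinh2gb}.$$
Thus $f-Pa_o$ is the free energy of the antiferromagnetic Heisenberg chain with exchange constant $J$.

Finally, consider two-component bosons with the potential $4c\,\delta(x)$ between equal components and $2c\,\delta(x)$ between different ones. In terms of the spin raising and lowering operators,
$$\mathbf a=-\frac1c\big(I+\sigma^+\otimes\sigma^-+\sigma^-\otimes\sigma^+\big).$$
This is the XX chain, as predicted in [18], and it is diagonalized in [13]. Theorem 8.2(a) gives
$$\mu(P,T)=\mu_0(P,T)-\frac Pc-\frac T\pi\int_0^\pi\log\Big(2\cosh\frac{P\cos k}{cT}\Big)dk+O\Big(P^{2/3}\big(P^{1/3}/c\big)^{4/3}\Big),$$
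uniformly for $0<T\le\tau P^{2/3}$.
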